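\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{exam}[lemma]{Example}
\newtheorem{exams}[lemma]{Examples}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{rems}[lemma]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\In}{\mathbb{I}}
\newcommand{\Tr}{\mathbb{F}}
\newcommand{\Mb}{\mathbf{M}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\FAN}{\mathbf{N}}
\newcommand{\EE}{\mathfrak{E}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\is}[1]{\mathbf{#1}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\examend}{\hfill\mbox{$\diamondsuit$}}

\title[Modularization with deadlocks and feedback]{Asynchronous Networks: Modularization of Dynamics with Deadlocks and Feedback}
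\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bick and Field expressed the function of a regular functional asynchronous network as the composite of the functions of its feedforward factors. We remove both the regularity and the feedforward hypotheses. A network has a canonical set of events, and for every locally finite grouping of the events into modules, the network function is given by the unique solution of an equation in the functions of the modules. If the nodes have fixed routes and there are $m$ feedback wires, the network function is an explicit composite in which each module is used $2^m$ times. We prove that $2^m$ is optimal and that local finiteness cannot be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the \emph{functional asynchronous networks} (FANs) of Bick and Field~\cite{BF1,BF2}. The nodes of such a network interact only in certain states and otherwise evolve on their own. Each node $N_i$ is started in a set $\In_i$, at a time of its own, and is meant to reach a set $\Tr_i$. The network function $G$ records where and when it does so. The Modularization of Dynamics Theorem \cite[theorems 5.7 and 5.14]{BF2} presents a FAN as a concatenation of layers of primitive factors and gives
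\begin{equation}\label{old}
G=G^q\circ\dots\circ G^1,
\end{equation}
where $G^j$ is the product of the functions of the factors in layer $j$.

There are two restrictions. First, the network must be \emph{regular}: every node terminates, whatever the starting times. Second, the factors must form a feedforward network. If two trains pass two junctions in opposite orders, then both junctions lie in one primitive factor, and \eqref{old} says nothing about their separate contributions. In \cite[\S 6]{BF2}, Bick and Field ask for a theorem covering weakly regular networks, for a classification of hidden deadlocks, and for a way of finding the original events once feedback loops have formed between them. Their note~\cite{BF3} anticipates weaker hypotheses, but we know of no later strengthening of the theorem.

We remove both restrictions. All we keep is that forward trajectories exist and are unique, and that nodes are uncoupled near $\In_i$ and $\Tr_i$, so that they can be started and stopped separately.

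Our first result attaches a canonical set of events to any network, with or without feedback (theorem~\ref{events}). For a FAN of simple type with finitely many events we then find all the feedforward factorizations (theorem~\ref{cuts}). This also corrects the finiteness and uniqueness statements of \cite[theorem 5.7]{BF2}, which fail in the generality in which they are made.

Our second and main result is that, for any locally finite decomposition into modules, the functions of the modules determine the network function (theorem~\ref{main}). Nodes may deadlock, may return to a module any number of times, and may take routes that depend on the initial data. When the routes are fixed and $m$ wires have to be cut to make the network feedforward, $G$ is an explicit composite that uses each module $2^m$ times (theorem~\ref{comp}). The case $m=0$ is \eqref{old}, now without regularity.

Both statements are sharp. For every $m$ there is a regular FAN for which no composite with fewer than $2^m$ copies of a certain event is correct (theorem~\ref{lower}). And if events are allowed to accumulate, two regular FANs can have identical event functions and different network functions (theorem~\ref{infinite}).

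Several of our tools come from computer science. The description of a network by a fixed point equation goes back to Kahn~\cite{Ka}. That a strictly causal map has a unique fixed point is known in much greater generality~\cite{Na,ML}, as is its construction by adding the earliest new output~\cite{MMPRT}. The recursion~\eqref{rec} is the `pruned closed form' which Kuncak and Leino~\cite{KL} obtained for monotone Boolean equations and related to Beki\'c's theorem. In their setting $m$ plain iterations also give the fixed point; our maps are not monotone, and the exponential cost turns out to be unavoidable. Unique decomposition of concurrent programs into parallel factors is studied in~\cite{BH}, and a decomposition of the dynamics of Boolean networks in~\cite{VC}. Those decompositions divide up the set of nodes, whereas here, as in~\cite{BF2}, one node takes part in many modules.

The paper is arranged as follows. Section~\ref{s:fan} fixes notation and extends the network function to allow for nodes that never start or never finish. Section~\ref{s:struct} constructs the events and the feedforward factorizations. Section~\ref{s:wire} defines wirings and the function of a module. The modularization theorems, and their application to deadlocks, are in section~\ref{s:main}, and the two sharpness results are in section~\ref{s:sharp}. Section~\ref{s:end} lists some open problems.

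\section{Functional asynchronous networks}\label{s:fan}

In this section we recall what we need from \cite{BF1,BF2} and identify the states in which a node takes no part in any interaction.

\subsection{Networks and trajectories}
Let $\is{k}=\{1,\dots,k\}$. Node $N_i$, $i\in\is{k}$, has a connected manifold $M_i$ as phase space and a smooth complete vector field $Z_i$ as uncoupled dynamics. We use both the product and the disjoint union
\[
\Mb=\prod_{i\in\is{k}}M_i,\qquad \MM=\bigsqcup_{i\in\is{k}}M_i .
\]
Points of $\Mb$ are written $\XX=(x_1,\dots,x_k)$. The $Z_i$ define a vector field on each of these spaces, and we call both $Z$. Let $\psi^t$ be the flow of $Z$ on $\MM$.

An \emph{asynchronous network} is given by finitely many smooth vector fields $\mathbf{f}^\alpha$ on $\Mb$ and an event map $\mathcal{E}$ that selects one at each point. The network vector field is $F(\XX)=\mathbf{f}^{\mathcal{E}(\XX)}(\XX)$. In \cite{BF1} the labels $\alpha$ are connection structures. Only $F$ matters for the dynamics, and we allow any finite set of labels.

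An \emph{integral curve} (compare \cite[definition 4.16]{BF1}) is a continuous map $\phi:[0,T)\to\Mb$ such that, for every $t$, the restriction of $\phi$ to some interval $[t,t+\varepsilon)$ is a $C^1$ solution of $\phi'=F(\phi)$. We always assume that the network is \emph{proper}: from each point there is an integral curve defined on $\R_+=[0,\infty)$, and every integral curve from that point is a restriction of it.

\subsection{The support of an interaction}
\begin{Def}
Let $H=(H_1,\dots,H_k)$ be a vector field on $\Mb$, not necessarily continuous. An open set $U\subset M_j$ is \emph{free} for $H$ if, for every choice of the coordinates other than $x_j$, the component $H_j$ vanishes for $x_j\in U$ and the components $H_i$, $i\ne j$, are locally constant functions of $x_j\in U$. The \emph{support} $K(H)\subset\MM$ is the complement of the union of all free sets.
\end{Def}

For $C\subset\MM$, let $1_CH$ be the vector field with components $1_C(x_i)H_i(\XX)$. The support is closed, and the definition gives
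\begin{enumerate}
\item[(K1)] $H_i(\XX)=0$ if $x_i\notin K(H)$. If $j\neq i$, then $H_i(\XX)$ does not change when $x_j$ is moved within a connected component of $M_j\sm K(H)$.
\item[(K2)] $K(1_CH)\subset K(H)$ for every $C\subset\MM$.
\end{enumerate}
From now on $H=F-Z$ is the \emph{interaction} of our network, and $K=K(H)$. A node outside $K$ can still influence others through the component it lies in. This is how one train waits until another has passed.

The next lemma takes the place of the local product structure in \cite[lemma 3.9]{BF2}.

\begin{lemma}\label{rest}
Let $A\subset\is{k}$ and $\XX\in\Mb$, and suppose that $x_j\notin K$ for $j\notin A$. Then the system
\[
x_i'=F_i(\XX),\ i\in A,\qquad x_j'=0,\ j\notin A,
\]
has a unique maximal integral curve from $\XX$, and it is defined on $\R_+$.
\end{lemma}
\begin{proof}
Choose $\delta>0$ with $\psi^t(x_j)\notin K$ for $j\notin A$ and $t\in[0,\delta]$. A node outside $K$ obeys $Z$, so along the integral curve of $F$ from $\XX$ these nodes follow $\psi^t(x_j)$ up to time $\delta$. By (K1), a curve $\phi_A$ solves the equations for the nodes in $A$ on $[0,\delta')\subset[0,\delta)$ if and only if $(\phi_A(t),(\psi^t(x_j))_{j\notin A})$ is an integral curve of $F$. Properness gives existence and uniqueness on $[0,\delta)$. As $\delta$ does not depend on the coordinates in $A$, we can restart at the multiples of $\delta/2$.
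\end{proof}

\subsection{Network function}
Let $\In_i,\Tr_i\subset M_i$ be disjoint nonempty closed sets. It is convenient to let $\In$ and $\Tr$ denote their unions in $\MM$, rather than their products.

\begin{Def}
The triple $\FAN=(F,\In,\Tr)$ is a \emph{FAN with free ends} if $\Tr\cap K=\emptyset$ and each $\In_i$ lies in one component of $M_i\sm K$.
\end{Def}

All FANs in this paper have free ends. We fix base points $x_i^\circ\in\In_i$.

\begin{rems}\label{simple}
(1) In a FAN of \emph{simple type} \cite[definition 3.21]{BF2}, $\In_i$ and $\Tr_i$ are hypersurfaces dividing $M_i$ into closed connected regions $M_i^-,M_i^0,M_i^+$, and $Z_i$ crosses them transversally in this order. The defining conditions imply that a neighbourhood of $M_i^-\cup M_i^+$ is free. So these FANs have free ends. We write $\MM^\sigma=\bigsqcup_iM_i^\sigma$.\\
(2) Every weakly regular FAN has a \emph{core} of simple type with the same evolution up to termination \cite[theorem 3.24]{BF2}. Our results therefore apply, through the core, to all weakly regular FANs.\\
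(3) If $\In_i$ misses $K$ but meets several components of $M_i\sm K$, one can treat the components one at a time.
\end{rems}

A \emph{token} is a pair $(x,t)\in\MM\times\R_+$. It has \emph{time} $t$, and we say it lies in $P\subset\MM$ if $x\in P$. The symbol $\infty$ denotes the absence of a token and is given time $\infty$. Set $\widehat P=(P\times\R_+)\cup\{\infty\}$.

An \emph{input} is an element $u\in\prod_i\widehat\In_i$. If $u_i=(x_i,T_i)$, node $N_i$ rests at $x_i$ until time $T_i$, then follows $F_i$ until it first meets $\Tr_i$, and then rests again. If $u_i=\infty$, it rests at $x_i^\circ$ for ever. By lemma~\ref{rest}, this defines a unique curve $\gamma:\R_+\to\Mb$, the \emph{run} of $\FAN$ on $u$.

\begin{Def}
The \emph{network function} $G:\prod_i\widehat\In_i\to\prod_i\widehat\Tr_i$ is defined by letting $G_i(u)$ be the place and time at which $\gamma_i$ first meets $\Tr_i$, or $\infty$ if it never does. Let $\DD$ be the set of inputs $u$ for which no $G_i(u)$ is $\infty$. The FAN is \emph{regular} if $\DD$ contains every input that starts all the nodes.
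\end{Def}

For a FAN of simple type, $G|\DD$ is the generalized transition function of \cite[\S 3.4]{BF2}. Nodes are not stopped at termination there, but a terminated node stays in the connected free region $M_i^+$, so by (K1) this makes no difference.

\section{A structure theorem for FANs}\label{s:struct}

We first split a network into events without reference to any ordering. We then ask in which orders the events can be concatenated.

\subsection{Decompositions and events}
\begin{Def}
A \emph{decomposition} of $H$ is an expression $H=\sum_{e\in E}H^e$ in which the supports $K^e=K(H^e)$ are pairwise disjoint and form a locally finite family in $\MM$. The summands, which may be zero, are called \emph{modules}. A nonzero vector field is \emph{indecomposable} if each of its decompositions has only one nonzero summand.
\end{Def}

By (K1), for given $x_i$ at most one term of $\sum_eH^e_i(\XX)$ is nonzero.

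\begin{lemma}\label{supp}
For any decomposition, $H^e=1_{K^e}H$ and $K=\bigsqcup_eK^e$.
\end{lemma}
\begin{proof}
The first statement follows from (K1), and then (K2) gives $K^e\subset K$. The set $\bigcup_eK^e$ is closed. Its complement is free for every $H^e$. It is therefore free for $H$, because for fixed $x_i$ the component $H_i$ is zero or equal to a single $H^e_i$.
\end{proof}

In particular, $F^e=Z+H^e$ is again selected from finitely many smooth vector fields, and so defines an asynchronous network.

\begin{Def}
Two points of $K$ are \emph{inseparable} if, for every decomposition, they lie in the same set $K^e$. The \emph{events} of the network are the vector fields $1_CH$, where $C$ runs over the classes of this equivalence relation.
\end{Def}

\begin{thm}[Decomposition into events]\label{events}
\mbox{}
\begin{enumerate}
\item Every decomposition of $H$ is obtained by grouping events.
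\item $H$ has a decomposition into indecomposable summands if and only if the classes form a locally finite family. This decomposition is then unique, and its summands are the events.
\item Each class is a union of components of $K$. In particular, there are finitely many events if $M_i=\R^{n_i}$ and $F$, $Z$ are semialgebraic.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Each $K^e$ is a union of classes, and $H^e=1_{K^e}H$.

(2) Let $C$ be a class and $y\in K\sm C$. Some decomposition has $C\subset K^e$ and $y\notin K^e$. Since $1_CH=1_CH^e$, (K2) shows that $y\notin K(1_CH)$. Thus $K(1_CH)\subset C$. If the classes are locally finite, $H=\sum_C1_CH$ is therefore a decomposition, and $K(1_CH)=C$ by lemma~\ref{supp}. A nontrivial decomposition of $1_CH$ could be substituted in this sum and would separate two points of $C$. So the events are indecomposable.

Conversely, let $H=\sum_eH^e$ have indecomposable summands, and let $H=\sum_d\widetilde H^d$ be any decomposition, with supports $\widetilde K^d$. The vector field $1_{\widetilde K^d}H^e=1_{K^e}\widetilde H^d$ has support in $\widetilde K^d$. Hence $H^e=\sum_d1_{\widetilde K^d}H^e$ is a decomposition. It has only one nonzero term, so $K^e\subset\widetilde K^d$ for some $d$. It follows that each $K^e$ is a single class.

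(3) Each $K^e$ is open and closed in $K$. In the semialgebraic case $K\cap M_i$ is defined by a first order formula, so it is semialgebraic and has finitely many components \cite[chapter 2]{BCR}.
\end{proof}

\subsection{Feedforward factorizations}
In this subsection $\FAN$ is of simple type and has a finite set $\EE$ of events. For $C\subset\EE$ put $K^C=\bigcup_{e\in C}K^e$.

\begin{Def}
A set $C\subset\EE$ is a \emph{cut} if there is a closed domain $L\subset\MM\sm\MM^+$ with smooth boundary such that $\MM^-\subset\intr L$, $L\cap K=K^C$, $\partial L\cap K=\emptyset$, and $Z$ points strictly out of $L$ along $\partial L$.

Write $e\preceq e'$ if every cut containing $e'$ contains $e$. The equivalence classes of this preorder are called \emph{blocks}.
\end{Def}

Nested domains of this kind divide $\MM^0$ into slabs, and exhibit $\FAN$ as the concatenation of the networks formed by the events in each slab. This is the concatenation of \cite[\S 4.3]{BF2}, except that we do not ask that the regions be connected or that nodes succeed in crossing them.

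\begin{thm}[Factorization theorem]\label{cuts}
\mbox{}
\begin{enumerate}
\item The cuts are exactly the down-sets of $\preceq$.
\item Every chain of cuts $\emptyset=C_0\subsetneq\dots\subsetneq C_q=\EE$ is realized by domains $L_1,\dots,L_{q-1}$ with $L_j\subset\intr L_{j+1}$. The concatenations given by maximal chains all have the blocks as their factors, and the orders that occur are exactly the linear extensions of $\preceq$.
\item Suppose each point of $\MM^0$ lies on a $\psi$-orbit from $\In$ to $\Tr$. Then $\preceq$ is generated by the relation $e\to e'$: some $\psi$-orbit meets $K^e$ and later $K^{e'}$.
\end{enumerate}
\end{thm}
\begin{proof}
We use Lyapunov functions, as is done for lattices of attractors~\cite{RS}. Say that a smooth function $h:\MM\to[0,1]$ \emph{represents} $C$ if $h=0$ on $\MM^-\cup K^C$, $h=1$ on $\MM^+\cup K^{\EE\sm C}$, and $Zh>0$ wherever $0<h<1$. Note that $Zh=0$ at all other points. If $h$ represents $C$, then $C$ is a cut, with domain $\{h\le c\}$ for any $c\in(0,1)$.

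Conversely, let $C$ be a cut with domain $L$. An orbit crosses $\partial L$ at most once. So for a sufficiently small smooth function $\varepsilon>0$, the map $(y,s)\mapsto\psi^{s\varepsilon(y)}(y)$ embeds $\partial L\times[0,1]$ as a closed collar missing $K\cup\MM^+$. Take a smooth $\chi$ with $\chi(s)=0$ for $s\le0$, $\chi(s)=1$ for $s\ge\frac12$, and $\chi'>0$ in between. The function equal to $0$ on $L$, to $\chi(s)$ on the collar and to $1$ elsewhere represents $C$. Collars of $\In$ and of $\Tr$ in $\MM^0$ show in the same way that $\emptyset$ and $\EE$ are cuts.

(1) If $h,h'$ represent $C,C'$, then $hh'$ represents $C\cup C'$ and $1-(1-h)(1-h')$ represents $C\cap C'$. We conclude as in Birkhoff~\cite{Bi}. The set $\{e\mid e\preceq e'\}$ is the intersection of the cuts containing $e'$, so it is a cut, and every down-set is a union of such sets. Every cut is a down-set by definition.

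(2) Let $h_j$ represent $C_j$. Then $h_1\cdots h_j$ also represents $C_j$, and these products decrease with $j$. Take $L_j=\{h_1\cdots h_j\le j/q\}$. A chain of down-sets is maximal exactly when it adds one block at a time.

(3) An orbit cannot enter $L$, so a cut is a down-set for $\to$. Conversely, let $C$ be a down-set for $\to$. Use the flow to identify $\MM^0$ with $\In\times[0,1]$. On each fibre, the compact set cut out by $K^C$ lies strictly below that cut out by $K^{\EE\sm C}$. So the levels in $(0,1)$ that strictly separate them form a nonempty interval. Both sets are closed, and hence such a level also works on nearby fibres. A partition of unity gives a smooth separating graph, and we let $L$ be the union of $\MM^-$ with the region below it.
\end{proof}

If $M_i=\R$ and $Z_i>0$, two blocks that involve a common node are comparable. Repeatedly removing all minimal blocks then gives a canonical sequence of layers, as in \cite[theorem 5.7]{BF2}. That theorem asserts a finite, unique layering for every regular FAN of simple type. The next examples show why we have assumed finiteness and claimed uniqueness only up to linear extension. Both use just the empty connection structure and the constraint that stops $N_1$. (Add an uncoupled third node to meet the convention $k\ge3$ of \cite[definition 5.1]{BF2}.)

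\begin{exams}
(1) Let $M_1=M_2=\R$, $Z_i=1$, $\In_i=\{0\}$, $\Tr_i=\{2\}$ and $p_n=1-2^{-n}$. For $n\ge1$, rule $n$ stops $N_1$ when
\[
x_1=p_n,\qquad 2^{-n-3}\le x_2-p_n<2^{-n-2}.
\]
After a stop at $p_n$ the difference $x_2-x_1$ is too large for any later rule, so a trajectory has at most one stop. Any set of these rules defines a regular FAN of simple type. Cutting both lines at $p_n+3\cdot2^{-n-3}$ separates the first $n$ rules from the rest. Now impose all the rules. In any finite concatenation some factor contains infinitely many of them, and can be cut again. There is no finite factorization into primitive factors.\\
(2) Let $M_1=M_2=\R^2$, with coordinates $(x_i,y_i)$, and let $Z_i=\partial/\partial x_i$, $\In_i=\{x_i=-3\}$, $\Tr_i=\{x_i=3\}$. For $\ell=1,2$, the event $\is{P}^\ell$ stops $N_1$ when $x_1=0$, $y_1=y_2=\ell$ and $-\ell\le x_2<0$. No orbit meets both supports. By theorem~\ref{cuts}(3), the network is the concatenation of $\is{P}^1$ and $\is{P}^2$ in either order, along hypersurfaces that are graphs over $\In$. Both events are regular and involve the same two nodes, so they cannot be put in one layer. The first layer is not unique.\examend
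\end{exams}

\section{Wirings and modules}\label{s:wire}

We return to an arbitrary FAN with free ends and fix a decomposition $H=\sum_{e\in E}H^e$. To give each module a function, we need to say where nodes enter and leave it.

\subsection{Wirings}
\begin{Def}
A \emph{wiring} consists of a locally finite family of closed sets $B^e\subset\MM$ and, for each $e$, two disjoint closed sets $\In^e,\Tr^e\subset B^e\sm K$, such that
\begin{enumerate}
\item[(W1)] $B^e\cap K=K^e\subset\intr B^e$ and $B^e\cap\Tr\subset\Tr^e$.
\item[(W2)] If $x\in B^e\sm\Tr^e$, then $\psi^t(x)\in B^e$ for all small $t>0$.
\item[(W3)] The sets $\In^e$ are pairwise disjoint, and their union contains $\In$ and every $\Tr^e\sm\Tr$.
\end{enumerate}
\end{Def}

\begin{lemma}\label{exist}
After adding one zero summand, every decomposition has a wiring.
\end{lemma}
\begin{proof}
The sets $K^e$ form a locally finite family of disjoint closed sets in a metrizable space, and they miss $\In\cup\Tr$. So they have a locally finite family of open neighbourhoods $U^e$ whose closures are disjoint and miss $\In\cup\Tr$. Choose open sets $V^e\supset K^e$ with $\overline{V^e}\subset U^e$, and put
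\[
B^e=\overline{U^e},\qquad \In^e=\partial V^e,\qquad \Tr^e=\partial U^e.
\]
For the extra summand $H^*=0$ put
\[
B^*=\MM\sm\bigcup_eV^e,\qquad \In^*=\In\cup\bigcup_e\partial U^e,\qquad \Tr^*=\Tr\cup\bigcup_e\partial V^e.
\]
Then (W1) and (W3) hold by construction. Condition (W2) holds because $B^e\sm\Tr^e$ and $B^*\sm\Tr^*$ are open.
\end{proof}

\begin{lemma}\label{conf}
If $x_i\in B^e$, then $F_i(\XX)=F^e_i(\XX)$. A node which moves under $F$ or $F^e$ cannot leave $B^e$ before it meets $\Tr^e$.
\end{lemma}
\begin{proof}
The first statement follows from (W1) and lemma~\ref{supp}. For the second, since $B^e$ is closed, it is enough to show that a node at $x\in B^e\sm\Tr^e$ stays in $B^e$ for a short time. If $x\in K$, then $x\in\intr B^e$. If $x\notin K$, the node follows $\psi^t$ and (W2) applies.
\end{proof}

\subsection{The function of a module}
A \emph{wire} is a pair $(i,r)$ with $i\in\is{k}$ and $r\in\{0,1,2,\dots\}$. A \emph{history} $z$ assigns to each wire a value $z_{i,r}\in\widehat M_i$, with only finitely many tokens in each bounded time interval.

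\begin{Def}
The \emph{run of module $e$} on a history $z$ is defined as follows. At first each node $N_i$ is \emph{idle} at $x_i^\circ$. Idle nodes rest, and \emph{busy} nodes move under $F^e$. If $z_{i,r}=(x,t)$ lies in $\In^e$ and $N_i$ is idle at time $t$, then $N_i$ is placed at $x$ and becomes busy. (If several tokens compete, the one with least $r$ is used.) All other tokens are ignored. A busy node becomes idle when it first meets $\Tr^e$.

If $z_{i,r}$ starts a visit that ends, $G^e_{i,r}(z)$ is the place and time at which it ends. Otherwise $G^e_{i,r}(z)=\infty$. We call $G^e$ the \emph{function of the module}.
\end{Def}

The definition of $G^e$ does not involve any other summand of $H$.

Two families $z,z'$ of values \emph{agree before $t$} if $z_w=z'_w$ whenever one of these has time less than $t$. They \emph{agree through $t$} if the same holds for times at most $t$. Two distinct histories have a \emph{first disagreement}, that is, a time $t$ such that they agree before $t$ but not through $t$. A map is \emph{strictly causal} if arguments that agree before $t$ have images that agree through $t$.

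\begin{lemma}\label{causal}
The run of a module exists for all time and is unique. The map $G^e$ is strictly causal.
\end{lemma}
\begin{proof}
Idle nodes lie outside $K$. By lemma~\ref{conf}, busy nodes stay in $B^e$ and it is immaterial whether they move under $F^e$ or $F$. So lemma~\ref{rest} determines the run from each arrival or departure to the next. A bounded time interval contains finitely many arrivals, and hence finitely many departures.

The tokens before time $t$ determine the run on $[0,t)$. By continuity they also determine the departures at time $t$. A visit that starts at time $t$ or later cannot end by time $t$, because $\In^e$ and $\Tr^e$ are closed and disjoint.
\end{proof}

\subsection{Fixed routes}
\begin{Def}
A wiring has \emph{fixed routes} if for each $i\in\is{k}$ there are modules $e(i,1),\dots,e(i,n_i)$ and subsets $\In_i=\Sigma_{i,0},\Sigma_{i,1},\dots,\Sigma_{i,n_i}=\Tr_i$ of $M_i$ with the following property. For $e=e(i,r)$, we have $\Sigma_{i,r-1}\subset\In^e$, and a path in $B^e$ from $\Sigma_{i,r-1}$ can first meet $\Tr^e$ only in $\Sigma_{i,r}$.
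\end{Def}

In this case only the wires $(i,r)$ with $r\le n_i$ are used. Such a wire takes values in $\widehat\Sigma_{i,r}$. It \emph{leaves} $e(i,r)$ if $r>0$, and \emph{enters} $e(i,r+1)$ if $r<n_i$. We regard $G^e$ as a map from the values on the wires entering $e$ to the values on the wires leaving $e$. The \emph{wiring graph} has the modules on the routes as vertices and the wires with $0<r<n_i$ as directed edges. A \emph{feedback set} is a set of edges whose removal leaves no directed cycle.

\begin{exams}\label{slabs}
Let $\FAN$ be of simple type. Suppose that each $M_i^0$ is divided into successive slabs by disjoint hypersurfaces that miss $K$ and are crossed transversally by $Z_i$ in the forward direction. Suppose the slabs are assigned to modules, adjacent slabs to different ones, so that $K^e$ lies in the union $B^e$ of the slabs of $e$. Taking the incoming and outgoing faces for $\In^e$ and $\Tr^e$ gives a wiring with fixed routes.\\
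(1) The concatenations of theorem~\ref{cuts} are of this form. So is any factorization in the sense of~\cite{BF2}, the modules being the primitive and trivial factors of the layers. The wiring graph is acyclic.\\
(2) If $M_i=\R$ and $Z_i>0$, then \emph{every} decomposition has a wiring with fixed routes. Indeed, the nonempty sets $K^e\cap M_i$ are compact, disjoint and finite in number, so they alternate only finitely often along the line. A route may pass through the same module several times.\examend
\end{exams}

\section{Modularization of dynamics}\label{s:main}

\subsection{The general theorem}
Given an input $u$ and a history $z$, define the history $\Gamma_u(z)$ by $\Gamma_u(z)_{i,0}=u_i$ and
\[
\Gamma_u(z)_{i,r+1}=\begin{cases}
G^e_{i,r}(z),&\text{if $z_{i,r}$ is a token in $\In^e$},\\
\infty,&\text{if there is no such $e$}.
\end{cases}
\]
The \emph{wiring equation} $z=\Gamma_u(z)$ says that what leaves one module is what enters the next.

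\begin{thm}[Modularization of Dynamics]\label{main}
Let $\FAN$ be a FAN with free ends. Take any decomposition of its interaction and any wiring (see lemma~\ref{exist}). For every input $u$:
\begin{enumerate}
\item Exactly one history $z$ satisfies $z=\Gamma_u(z)$.
\item $G_i(u)$ is the unique token $z_{i,r}$ lying in $\Tr_i$, or $\infty$ if there is none. If $z_{i,r}$ lies in $\In^e$, then between the times of $z_{i,r}$ and $z_{i,r+1}$ node $N_i$ has the same trajectory in the run of $\FAN$ on $u$ as in the run of $e$ on $z$.
\item Start from the history $y$ with no tokens, and repeatedly add to $y$ the earliest tokens of $\Gamma_u(y)$ that it does not yet contain. This produces the tokens of $z$ in order of time. It ends after finitely many steps if $u\in\DD$.
\end{enumerate}
\end{thm}
\begin{proof}
For each wire $(i,r)$, at most one of the values $G^e_{i,r}(z)$ is a token, and $\Gamma_u(z)_{i,r+1}$ is that token if it exists and $\infty$ otherwise. So $\Gamma_u$ is strictly causal by lemma~\ref{causal}. Two solutions that agree before $t$ therefore agree through $t$. They have no first disagreement, and so are equal.

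We construct a solution from the run $\gamma$ of $\FAN$. Put $z_{i,0}=u_i$. If $z_{i,r}=(x,t)$ lies in $\In^e$, let $z_{i,r+1}$ record the first meeting of $\gamma_i$ with $\Tr^e$ after time $t$, or be $\infty$ if there is none. Call the intervening period a \emph{visit} to $e$. In all other cases put $z_{i,r+1}=\infty$. By lemma~\ref{conf} and (W1), during a visit to $e$ the node stays in $B^e$ and cannot terminate before the visit ends. By (W3), at the end of a visit it either terminates or starts a visit to a different module.

Suppose the times of the tokens of $N_i$ accumulate at a finite time $t$. Only finitely many $B^e$ meet a small neighbourhood of $\gamma_i(t)$, so one module $e$ is visited infinitely often just before $t$. Then $\gamma_i(t)\in\In^e\cap\Tr^e$, which is impossible. Hence $z$ is a history, and the visits of $N_i$ cover the whole period from its start to its termination.

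Fix $e$. Define $\gamma^e_j(t)$ to be $\gamma_j(t)$ during the visits of $N_j$ to $e$, to be $x_j^\circ$ before the first such visit, and to be the last point of departure from $e$ at all other times. Suppose $N_j$ is not visiting $e$ at time $t$. Since its last departure from $e$, or since time $0$, it has either been at rest outside $K$ or been in sets $B^d$ with $d\ne e$. These sets miss $K^e$. Also $\gamma_j(0)$ and $x_j^\circ$ lie in one component of $M_j\sm K$. So $\gamma_j(t)$ and $\gamma^e_j(t)$ lie in one component of $M_j\sm K^e$. Apply (K1) to $H^e$, one coordinate at a time, and then lemma~\ref{conf}. For every node $N_i$ that is visiting $e$ at time $t$ we obtain
\[
F^e_i(\gamma^e(t))=F^e_i(\gamma(t))=F_i(\gamma(t)).
\]
By the uniqueness in lemma~\ref{causal}, $\gamma^e$ is the run of $e$ on $z$. This shows that $z=\Gamma_u(z)$, and proves (1) and (2).

For (3), let $t_0<t_1<\cdots$ be the times of the tokens of $z$, and let $y^n$ consist of the tokens of $z$ before time $t_n$. By strict causality, $\Gamma_u(y^n)$ agrees with $z$ through $t_n$. Its earliest tokens not in $y^n$ are therefore the tokens of $z$ with time $t_n$. If $u\in\DD$, then $z$ has finitely many tokens.
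\end{proof}

\subsection{The composition formula}
For fixed routes the wiring equation can be solved in closed form. The first statement of the next lemma is a special case of the results of \cite{Na,ML,MMPRT}. The second carries the formula of~\cite{KL} over to strictly causal maps.

\begin{lemma}\label{fix}
Let $W$ be a set of $m$ wires and $\theta$ a strictly causal self-map of $\prod_{w\in W}\widehat\Sigma_w$.
\begin{enumerate}
\item $\theta$ has a unique fixed point. The procedure of theorem~\ref{main}(3) reaches it in at most $m$ steps.
\item For $S\subset W$ define $v^S$, by induction on the size of $S$, by
\begin{equation}\label{rec}
v^S_w=\begin{cases}\theta_w\big(v^{S\sm\{w\}}\big),&w\in S,\\ \infty,&w\notin S.\end{cases}
\end{equation}
Then $v^W$ is the fixed point.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Uniqueness is proved as before. Suppose $y$ and $\theta(y)$ agree through the time of every token of $y$. This is true if $y$ has no tokens. If $y\ne\theta(y)$, their first disagreement $t$ is later than all tokens of $y$. Let $y'$ be $y$ together with the tokens of $\theta(y)$ of time $t$; these are on wires where $y$ is $\infty$. Then $y'$ agrees with $y$ before $t$. So $\theta(y')$ agrees through $t$ with $\theta(y)$, and hence with $y'$. Thus $y'$ has the same property as $y$ and has more tokens. This can happen at most $m$ times.

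(2) Let $\theta^S$ be $\theta$ with the components outside $S$ replaced by $\infty$. It is strictly causal; let $y^S$ be its fixed point. It is enough to show that the $y^S$ satisfy~\eqref{rec}. Let $w\in S$, $y=y^S$ and $y'=y^{S\sm\{w\}}$. We must show $y_w=\theta_w(y')$.

This is clear if $y=y'$. Otherwise let $t$ be their first disagreement. Then $\theta(y)$ and $\theta(y')$ agree through $t$, so $y$ and $y'$ agree through $t$ on all wires other than $w$. The disagreement is therefore on $w$. As $y'_w=\infty$, the value $y_w=\theta_w(y)$ is a token of time $t$. Since $\theta(y)$ and $\theta(y')$ agree through $t$, it equals $\theta_w(y')$.
\end{proof}

Suppose the wiring has fixed routes and $W$ is a feedback set. Order the modules so that all edges not in $W$ point forwards. Given an input $u$ and $v\in\prod_{w\in W}\widehat\Sigma_w$, a \emph{sweep} is the following computation. Put $u$ on the wires $(i,0)$, put $v$ at the receiving ends of the wires in $W$, and apply each $G^e$ once, in order. Let $\theta^u(v)$ be the values produced at the sending ends of the wires in $W$, and $\omega^u(v)$ the values produced on the wires $(i,n_i)$.

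\begin{thm}[Composition formula]\label{comp}
Let $\FAN$ be a FAN with free ends, and take a wiring with fixed routes and a feedback set $W$ of $m$ wires. For every input $u$,
\[
G(u)=\omega^u(v^W),
\]
where $v^W$ is given by \eqref{rec} with $\theta=\theta^u$. Thus $G$ is a composite of the module functions, the same for all inputs, in which each is used $2^m$ times. If times may be compared during the computation, $m+1$ sweeps suffice.
\end{thm}
\begin{proof}
If $v$ and $v'$ agree before $t$, then lemma~\ref{causal} and induction along the order show that all module outputs in the two sweeps agree through $t$. So $\theta^u$ is strictly causal, and $v^W$ is its fixed point by lemma~\ref{fix}(2). The values computed in the sweep at a fixed point solve the wiring equation, and so $\omega^u(v^W)=G(u)$ by theorem~\ref{main}. The formula needs one sweep at each $v^S$, $S\subset W$. Lemma~\ref{fix}(1) gives the last statement.
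\end{proof}

\begin{rem}
For a concatenation of layers we have $m=0$, and the single sweep is \eqref{old}, each $G^j$ being the product of the functions of the modules in layer $j$. So \eqref{old} holds for weakly regular FANs, with no change in the definition of weak regularity. What has to change is the function of a factor. It must accept the value $\infty$, because some nodes may pass through the factor while others are deadlocked upstream.
\end{rem}

\begin{exam}\label{trains}
Suppose train $N_1$ passes junction $a$ and then junction $b$, while train $N_2$ passes $b$ and then $a$. Write $G^a=(G^a_1,G^a_2)$ and $G^b=(G^b_1,G^b_2)$, with arguments and components indexed by the trains. Whatever the interactions at the junctions,
\begin{align*}
v&=G^b_2\big(G^a_1(u_1,\infty),u_2\big),\\
G(u_1,u_2)&=\Big(G^b_1\big(G^a_1(u_1,v),u_2\big),\;G^a_2(u_1,v)\Big).
\end{align*}
Here $v$ is the value on the wire from $b$ to $a$.\examend
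\end{exam}

\subsection{Deadlocks}
An input that leads to a hidden deadlock \cite[\S 3.5]{BF2} lies outside $\DD$. We can now locate the cause of any such failure. Assume fixed routes, and let $z$ solve the wiring equation. Say that $e(i,r)$ \emph{holds} $N_i$ if $z_{i,r-1}\ne\infty$ and $z_{i,r}=\infty$.

\begin{cor}\label{dead}
If the input $u$ starts every node and $u\notin\DD$, then at least one of the following occurs.
\begin{enumerate}
\item[(a)] \emph{Local failure:} some module receives a token on every wire entering it, and yet holds a node.
\item[(b)] \emph{Circular wait:} there are modules $e_0,e_1,\dots,e_n=e_0$, $n\ge1$, such that for $1\le j\le n$, $e_j$ holds a node whose route later passes through $e_{j-1}$.
\end{enumerate}
If the wiring graph is acyclic, then $\FAN$ is regular if and only if no input that starts every node produces a local failure.
\end{cor}
\begin{proof}
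By theorem~\ref{main}, some module holds a node. Suppose (a) does not occur. Then each module $e$ that holds a node has an entering wire $(j,r)$ with value $\infty$. Since $N_j$ was started, it is held at an earlier place on its route. Pass to the module holding it, and repeat until a module recurs. This gives (b). A circular wait gives a directed cycle in the wiring graph, and a local failure implies $u\notin\DD$. The last statement follows.
\end{proof}

Alternative (b) is the analogue of the circular wait condition for resource allocation~\cite{CES}. It can occur when no module ever fails locally: in example~\ref{trains}, let each junction stop a train until the other one arrives there.

\section{Sharpness of the results}\label{s:sharp}

\subsection{The cost of feedback}
Fix a wiring with fixed routes. A \emph{formula} is a finite list of \emph{gates}, each a copy of some $G^e$. The argument of a gate on a wire $w$ is the constant $\infty$, or the output of an earlier gate on $w$, or $u_i$ if $w=(i,0)$. For each node, the output of one gate on the wire $(i,n_i)$ is designated as the result. Outputs may be reused freely. Theorem~\ref{comp} gives a formula for $G$ with $2^m$ gates for each module. For any single input it gives a formula with at most $m+1$ gates for each module that is correct on that input.

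\begin{thm}\label{lower}
For each $m\ge1$ there is a regular FAN of simple type, with one-dimensional nodes and events $a_1,\dots,a_m,b$, which has a wiring with fixed routes and a feedback set of $m$ wires, such that
\begin{enumerate}
\item every formula for $G$ contains at least $2^m$ copies of $G^b$;
\item for a certain input, every formula that is correct on that input contains at least $m+1$ copies of $G^b$.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{The network.} Put $R=5\cdot2^m$ and $\Lambda=(m+2)R$. We name the nodes by their coordinates: $p_0,\dots,p_m$, $q_1,\dots,q_m$, and the \emph{clocks} $c_0,\dots,c_m$. Each moves on $\R$ at unit speed unless stopped, and terminates at $5$. The clocks start at $-\Lambda-1$ and the other nodes at $-1$. Call a state \emph{calm} if $c_l\ge-\Lambda$ for all $l$, and
\[
q_l\ge4\iff c_l\ge4,\qquad\text{for all } l\in\is{m}.
\]
The rules are:
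\begin{enumerate}
\item[($a_j$)] $q_j$ is stopped when $q_j=2$ and $p_j<2$.
\item[($b$)] For $0\le j\le m$, $p_j$ is stopped when $p_j=0$, $c_j<0$ and the state is calm.
\end{enumerate}
The field $F$ takes finitely many values and is constant on a short ray from each $\XX$ in the direction $F(\XX)$. Each threshold is crossed at most once. So the network is proper. It is of simple type. It is regular because the clocks never stop, so every $p_j$ is eventually released, and then so is every $q_j$.

The rules have disjoint supports and are indecomposable. (For $b$, note that the stopping of every $p_j$ depends on $c_0$ at $-\Lambda$.) So they are the events. For $j\in\is{m}$, cut the line of $p_j$ at $1$ and the line of $q_j$ at $3$. Then $p_j$ has route $b,a_j$ and $q_j$ has route $a_j,b$, while $p_0$ and the clocks have route $b$. The wiring graph consists of $m$ cycles of length two through $b$.

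\emph{The inputs.} Let $\pi$ be a permutation of $\is{m}$, put $\pi(0)=m+1$, and let $t_j=R\pi(j)$. After a shift of the origin of time, start all $p_j$ and $q_j$ at time $-1$, and start $c_j$ so that it reaches $0$ at time $t_j$. All clocks have passed $-\Lambda$ by time $0$. In the run of the network, $p_j$ leaves $0$ at time $t_j$, the nodes $q_j$ and $c_j$ reach $4$ together, and the state is calm at all times $t\ge0$. In particular, $p_0$ leaves $0$ at time $R(m+1)$.

\emph{The gates.} Evaluate a formula on this input. If a $b$-gate receives a token for $p_j$, call the time at which $p_j$ leaves $0$ a \emph{release time} of the gate. An $a_l$-gate returns a token for $q_l$ exactly when both its arguments are tokens. This token is $(3,s+3)$, where $s$ is the release time of $p_l$ in an earlier $b$-gate. So the argument of a given $b$-gate for $q_l$ is either $(3,s_l+3)$, with $s_l$ an earlier release time, or $\infty$, in which case we put $s_l=\infty$.

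If one of the clock arguments of the gate is $\infty$, the state is never calm and all its release times are $0$. Otherwise the first time $A\ge0$ at which the state is not calm is
\begin{equation}\label{alarm}
A=4+\min\{\min(s_l,t_l)\mid l\in\is{m},\ s_l\ne t_l\},
\end{equation}
with $A=\infty$ if the set is empty, and the release time of $p_j$ is $\min(t_j,A)$.

In either case a $b$-gate returns a token for every token it receives. By induction along the list, the \emph{pattern}
\[
P=\{l\in\is{m}\mid s_l<\infty\}
\]
of each $b$-gate depends only on the formula, and not on $\pi$.

\emph{The count.} Suppose the formula has $N<2^m$ $b$-gates and is correct on the input given by $\pi$. By \eqref{alarm} and induction, each release time of the $n$th $b$-gate exceeds a multiple of $R$ by at most $4n$. Since $4N+4<R$, a release time less than $R\rho$, with $\rho$ an integer, is in fact less than $R\rho-4$.

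Let $1\le\rho\le m+1$. The result for $p_0$ is correct, so some $b$-gate has release time $R(m+1)$. Consider the first $b$-gate with a release time at least $R\rho$. It receives all the clocks and has $A\ge R\rho$. If $s_l<\infty$, then $s_l<R\rho-4$. So \eqref{alarm} forces $s_l=t_l$, and $\pi(l)<\rho$. If $s_l=\infty$, then \eqref{alarm} gives $t_l\ge R\rho-4$, and $\pi(l)\ge\rho$. The pattern of this gate is therefore
\[
\{l\in\is{m}\mid\pi(l)<\rho\}.
\]
For one permutation this gives $m+1$ different patterns. As $2^m\ge m+1$, this proves (2). If the formula is correct for all $\pi$, every subset of $\is{m}$ is the pattern of some gate. This contradicts $N<2^m$ and proves~(1).
\end{proof}

\subsection{Accumulating events}
Every network has events, but theorem~\ref{main} applies to locally finite groupings of them. One would like to say, with no hypothesis, that the functions of the events determine the network function. This is false.

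\begin{thm}\label{infinite}
There are regular FANs $\FAN^0,\FAN^1$ of simple type, with $M_1=M_2=\R$ and the same $Z$, $\In$ and $\Tr$, such that
\begin{enumerate}
\item each has one nonzero event supported in the interior of the slab $[\frac34 4^{-n},3\cdot4^{-n}]$ of the two nodes, for every $n\ge1$, and no other nonzero events;
\item corresponding events have the same function on their slab;
\item the network functions are different.
\end{enumerate}
\end{thm}
\begin{proof}
Let $Z_i=1$, $\In_i=\{-1\}$, $\Tr_i=\{1\}$ and $d_n=4^{-n}$. Choose a smooth function $\beta:\R\to[0,\frac18]$ that is positive exactly on the intervals $(d_n,\frac54d_n)$, and put $g(x)=\int_0^x\beta$. Then $0<g<d_n/4$ on $[d_n,2d_n]$. Write $\lambda=x_2-x_1$ and
\[
D_n=\{\XX\in[d_n,2d_n)^2\mid\lambda\ge g(d_n)\}.
\]
Let $F^*$ equal $(1,1+\beta(x_1))$ on $\bigcup_nD_n$ and $(1,1)$ elsewhere. The two smooth curves $\gamma_\sigma(t)=(t,t+\sigma g(t))$, $\sigma=0,1$, are both integral curves of $F^*$. Define the vector field $F^\sigma$ of $\FAN^\sigma$ by changing $F^*$, for every $n$, to
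\[
(2,2)\ \text{ on }\gamma_\sigma\big([\tfrac54d_n,\tfrac32d_n)\big),\qquad
(\tfrac23,\tfrac23)\ \text{ on }\gamma_\sigma\big([\tfrac32d_n,\tfrac74d_n)\big).
\]
These two pieces form a segment of slope one in $[d_n,2d_n)^2$.

We check that $F^\sigma$ is proper. Along an integral curve both coordinates increase and $\lambda$ does not decrease. Moreover $\lambda$ is constant in the strips $\frac54d_n\le x_1\le\frac74d_n$. So an increasing curve with these properties that starts at $\XX\ne0$ stays, for a short time, inside or outside each $D_n$ and each of the pieces above. This gives local existence and uniqueness away from the origin.

Along an integral curve from the origin, regard $\lambda$ as a function of $x_1$. Then $g-\lambda$ is nonnegative and nondecreasing. If $\lambda(d_n)=g(d_n)$ for some $n$, the curve initially traces $\gamma_1$. If not, it never meets any $D_n$, so $\lambda=0$ and it traces $\gamma_0$. A curve tracing $\gamma_\sigma$ has $x_1'=2$ and $x_1'=\frac23$ at arbitrarily small positive times, and is not an integral curve. The curve $\gamma_{1-\sigma}$ misses the altered segments, and is thus the unique integral curve from the origin. Speeds lie between $\frac23$ and $2$, so $\FAN^\sigma$ is proper and regular. All interaction takes place in $[0,\frac12]^2$, and $\FAN^\sigma$ is of simple type.

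The part of the interaction in the $n$th square has as its support one interval in each node, contained in $[d_n,2d_n]$. In it the speed of $N_2$ depends on $x_1$, so it is indecomposable. It splits off from the rest of the interaction, and so it is an event. This proves (1). A run of this event that meets the altered segment traverses all of it, in time
\[
\tfrac{d_n}{4}\cdot\tfrac12+\tfrac{d_n}{4}\cdot\tfrac32=\tfrac{d_n}{2},
\]
just as under $F^*$. This proves (2). Finally, start both nodes at time $0$. Then $N_2$ terminates at time $2$ in $\FAN^1$ and at time $2-g(1)$ in $\FAN^0$.
\end{proof}

\begin{rem}
These networks use four smooth vector fields. After a change outside $[0,\frac12]^2$, where they are not selected, the fields $(2,2)$ and $(\frac23,\frac23)$ become admissible for $N_2\to N_1$ and $N_1\leftrightarrow N_2$. So the example can be labelled by connection structures as in~\cite{BF1}.
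\end{rem}

\section{Concluding comments \& open problems}\label{s:end}

Modularization of dynamics rests on disjointness of supports and on strict causality. Regularity plays no part once the absence of a node is admitted as a value, and feedback affects only the size of the formula. Three questions remain open here.

The bound $2^m$ is optimal over all networks with $m$ feedback wires, but it is wasteful for some wiring graphs. For example, different strongly connected components can be treated one after another. What is the size of the smallest formula that is valid for all networks with given routes?

Theorem~\ref{infinite} uses the requirement that an integral curve be $C^1$ to the right of every time. Does modularization extend to accumulating events if one assumes uniqueness among all absolutely continuous solutions?

Finally, corollary~\ref{dead} reduces hidden deadlocks to local failures and circular waits, but does not describe how they appear as starting times or parameters vary. The bifurcation problems posed in \cite[\S 6]{BF2} are not addressed by our results.

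\end{document}
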